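\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coh}{coh}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
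\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title[Derived equivalence and mutation]{Derived equivalence and mutation for compound Du Val singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete local compound Du Val singularity, of any dimension, over an algebraically closed field of any characteristic. We prove that two modification algebras of $R$ are derived equivalent as $R$-algebras if and only if the underlying modules are connected by mutations, up to a twist by the class group. The singularity need not be isolated and the modules need not be maximal. We also show that only finitely many rings, up to Morita equivalence, are derived equivalent to a given modification algebra.

The main step is to prove that the reflexive module underlying a presilting complex depends only on the class of that complex in the Grothendieck group. As an application we classify the crepant partial resolutions of a three-dimensional cDV singularity up to derived equivalence over the base.
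\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $R$ be a complete local normal Gorenstein domain. A non-zero reflexive module $M$ is \emph{modifying} if $\End_R(M)$ is maximal Cohen--Macaulay, and then $\End_R(M)$ is called a \emph{modification algebra}. These algebras are the noncommutative counterparts of crepant partial resolutions of $\Spec R$. In dimension three the maximal ones form a single derived equivalence class \cite{IW1}. The others form many classes, and it is natural to ask what these classes are.

Mutation is the standard source of equivalences. For $cA_n$ singularities, Iyama and Wemyss used it to show that two crepant partial resolutions are derived equivalent whenever their singularities agree up to a permutation \cite[1.14]{IW3}. They also showed that the derived class of the maximal modification algebras contains finitely many Morita classes \cite[1.13]{IW3}. In this paper we show that for all compound Du Val singularities mutation accounts for the whole of every derived equivalence class, and that every such class is finite.

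\subsection{The Classification}
Let $k$ be an algebraically closed field. A complete local $k$-algebra $R$ of dimension $d\geq2$ with residue field $k$ is \emph{compound Du Val} (=\emph{cDV}) if it has a regular sequence $t_1,\dots,t_{d-2}$ such that $S:=R/(t_1,\dots,t_{d-2})$ is a rational double point. Such a ring is a normal Gorenstein domain.

Let $M=M_1\oplus\dots\oplus M_n$ be a basic modifying module, with each $M_i$ indecomposable and $n\geq 2$. Let $f$ be a minimal right $\add(M/M_i)$-approximation of $M_i$. The \emph{mutation} of $M$ at $M_i$ is
\[
\mu_iM:=(M/M_i)\oplus\Ker f,
\]
see \cite[\S6]{IW1}. \emph{Mutation equivalence} is the equivalence relation on isomorphism classes generated by $M\sim\mu_iM$. For $L$ reflexive of rank one we write $M\cdot L:=(M\otimes_RL)^{**}$.

\begin{thm}\label{introA}\textnormal{(=\ref{main}, \ref{finite})}
Let $R$ be cDV, and let $M$ and $N$ be basic modifying $R$-modules.\\
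\textnormal{(1)} $\End_R(M)$ and $\End_R(N)$ are derived equivalent as $R$-algebras if and only if $N\cdot L$ is mutation equivalent to $M$ for some $L\in\Cl(R)$.\\
\textnormal{(2)} Every ring derived equivalent to $\End_R(M)$ is Morita equivalent to $\End_R(M')$ for some $M'$ which is mutation equivalent to $M$.\\
\textnormal{(3)} Up to Morita equivalence, there are only finitely many such rings.
\end{thm}

\subsection{Hulls of Presilting Complexes}
Put $\Lambda=\End_R(M)$. Over the regular locus of $\Spec R$, a presilting complex $P$ of $\Lambda$-modules corresponds to a shifted vector bundle. The sections of this bundle form a modifying $R$-module $h(P)$, which we call the \emph{hull} of $P$, and $\End(P)\cong\End_R(h(P))$. So to prove \ref{introA} we need not classify tilting complexes, but only their hulls. Restriction to the regular locus also gives homomorphisms $\rk\colon K_0(\Lambda)\to\Z$ and $\det\colon K_0(\Lambda)\to\Cl(R)$.

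\begin{thm}\label{introB}\textnormal{(=\ref{hullthm})}
Let $R$ be cDV, and let $P$ and $Q$ be non-zero presilting complexes over a modification algebra $\Lambda$ of $R$. If $[Q]=[P]+(\rk P)\lambda$ for a class $\lambda\in K_0(\Lambda)$ of rank zero, then $h(Q)\cong h(P)\cdot\det\lambda$. In particular, $h(P)$ depends only on $[P]$.
\end{thm}

The difficulty is that $\Lambda$ usually has infinite global dimension and that $R$ may be singular in codimension two. We remove both problems by deformation. After cutting down to dimension three and making a base change, we realize $R$ as a hyperplane section of a fourfold. This fourfold has a second hyperplane section, which is an isolated singularity with a small resolution. Presilting complexes pass from the first section to the second, where their hulls are easy to compare. A depth argument then carries the comparison back.

\subsection{Partial Resolutions}
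Suppose that $d=3$ and $k=\mathbb C$. Each crepant partial resolution $X\to\Spec R$ has a basic tilting bundle with summand $\cO_X$ \cite{VdB}. Let $M_X$ be its module of sections.

\begin{cor}\textnormal{(=\ref{geom})}
There is an $R$-linear equivalence $\Db(\coh X)\simeq\Db(\coh X')$ if and only if $M_X$ and $M_{X'}$ are connected by mutations at non-free summands.
\end{cor}

For $cA_n$ singularities this gives the converse of \cite[1.14]{IW3} over the base; see \ref{cA}.

\subsection{Earlier Work and Scope}
The closest work is the memoir of Iyama and Wemyss \cite{IW4}. It classifies modifying modules over complex three-dimensional cDV singularities by the chambers of a hyperplane arrangement. It also raises the derived classification problem, for surfaces and for threefolds, and settles some cases. We claim no priority in type $A$ or for isolated complex threefolds.

The chamber argument in \S\ref{chambers} follows the ideas of \cite{Wem,IW4,HW}; see also \cite{Aug} for contraction algebras and \cite{HH} for other isolated singularities. Lifting tilting complexes along a deformation goes back to Rickard \cite{Ric2}. Reduction of modifying modules modulo regular sequences is used in \cite[\S5]{IW3} and studied by Enomoto \cite{Eno}. Tomonaga \cite{Tom} classifies modifying modules for higher-dimensional singularities of type $A$. The new ingredient here is \ref{introB}.

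Our answer is complete for cDV singularities, but it falls short of the central conjectures of the subject. It says nothing about the existence of noncommutative crepant resolutions, nor about derived equivalences over Gorenstein singularities that are not cDV.

\medskip
\noindent\textbf{Conventions.}
Throughout, $(R,\m)$ is a complete local normal Gorenstein domain of dimension $d\geq 2$, containing its residue field $k$. Its regular locus is $U$, so $\Cl(R)=\Pic U$. We write CM for maximal Cohen--Macaulay. Modules are finitely generated right modules, $\per\Lambda$ is the homotopy category of bounded complexes of projectives, and $K_0(\Lambda):=K_0(\per\Lambda)$.

An object $P\in\per\Lambda$ is \emph{presilting} if $\Hom(P,P[i])=0$ for $i>0$. It is \emph{silting} if it also generates $\per\Lambda$, and \emph{tilting} if moreover $\Hom(P,P[i])=0$ for $i<0$. Two $R$-algebras are \emph{derived equivalent as $R$-algebras} if one is isomorphic, as an $R$-algebra, to the endomorphism algebra of a tilting complex over the other.

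\section{Presilting Complexes and Their Hulls}

In this section $M$ is a modifying $R$-module and $\Lambda=\End_R(M)$. We do not assume that $R$ is cDV.

\subsection{The Hull}
Over a regular local ring, a reflexive module with free endomorphism ring is itself free \cite[4.4]{AG}. Hence $M|_U$ is a vector bundle, and $\Lambda|_U$ is Morita equivalent to $\cO_U$. For $P\in\per\Lambda$ we put
\[
P_U:=(P\otimes_\Lambda M)|_U .
\]
This is a perfect complex on $U$. Its rank and determinant define the homomorphisms $\rk\colon K_0(\Lambda)\to\Z$ and $\det\colon K_0(\Lambda)\to\Cl(R)$.

\begin{lemma}\label{hull}
Let $P\in\per\Lambda$ be non-zero and presilting.\\
\textnormal{(1)} $\Hom(P,P[i])=0$ for $i\neq0$, and $\End(P)$ is a CM $R$-module. In particular, every silting complex is tilting.\\
\textnormal{(2)} $P_U\cong\mathcal N[a]$ for some non-zero vector bundle $\mathcal N$ and some $a\in\Z$.\\
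\textnormal{(3)} The reflexive module $h(P):=\Gamma(U,\mathcal N)$ is modifying, and $\End(P)\cong\End_R(h(P))$ as $R$-algebras.
\end{lemma}
\begin{proof}
(1) The trace pairing gives a bimodule map $\Lambda\to\Hom_R(\Lambda,R)$. It is an isomorphism, since it is one on $U$ and both sides are reflexive. As $\Lambda$ is CM, it follows that $E:=\RHom_\Lambda(P,P)$ satisfies $E\cong\RHom_R(E,R)$. By assumption $E$ has no cohomology in positive degrees, so its dual has none in negative degrees. Thus $E$ is a module, and $\Ext^i_R(E,R)=0$ for $i>0$.

(2) At a point of $U$, represent $P_U$ by a minimal complex of free modules. If its extreme terms were $\ell>0$ degrees apart, it would have a non-zero self-extension of degree $\ell$, contradicting (1). So $P_U$ is locally a shifted free module. Its rank and shift are constant since $U$ is irreducible. The rank is non-zero since $\End(P)$ is non-zero and CM.

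(3) The two algebras are reflexive $R$-modules, and they agree on $U$.
\end{proof}

\begin{defin}
We call $h(P)$ the \emph{hull} of $P$.
\end{defin}

By \ref{hull}(3), taking hulls gives an equivalence $\add P\simeq\add h(P)$. Note also that $h(\Lambda)=M$ and $h(P[1])=h(P)$.

\subsection{Hulls and Mutation}
Let $T=T_1\oplus\dots\oplus T_n$ be a basic tilting complex with $n\geq 2$. Complete a minimal right $\add(T/T_i)$-approximation $g$ of $T_i$ to a triangle
\[
T_i^*\to T'\xrightarrow{g}T_i\to T_i^*[1].
\]
Then $\mu_iT:=(T/T_i)\oplus T_i^*$ is a basic silting complex \cite[2.31]{AI}, hence tilting by \ref{hull}.

\begin{lemma}\label{mut}
We have $h(\mu_iT)\cong\mu_ih(T)$. In particular, mutation equivalent modules have endomorphism algebras that are derived equivalent as $R$-algebras.
\end{lemma}
\begin{proof}
The complexes $T$ and $\mu_iT$ share a non-zero summand, so the integer $a$ in \ref{hull}(2) is the same for both. On $U$ the triangle is therefore a shift of a short exact sequence of vector bundles. Taking sections shows that $h(T_i^*)=\Ker h(g)$. Since $\add T\simeq\add h(T)$, the map $h(g)$ is a minimal right $\add h(T/T_i)$-approximation. For the last statement take $T=\Lambda$.
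\end{proof}

\subsection{Two-Term Complexes}
A complex in $\per\Lambda$ is \emph{two-term} if it lies in degrees $-1$ and $0$. For a basic silting complex $T$, the classes of its indecomposable summands form a basis of $K_0(\Lambda)$ \cite[2.27]{AI}. Let $C(T)$ be the closed cone that they span in $K_0(\Lambda)_{\mathbb R}$.

A \emph{brick} is a module $B$ of finite length with $\End_\Lambda(B)=k$. It defines a linear form $\beta_B$ on $K_0(\Lambda)$ by $\beta_B([P])=\dim_k\Hom_\Lambda(P,B)$ for $P$ projective. We use the following known facts.

\begin{prop}\label{twoterm}
\textnormal{(1)} Two-term presilting complexes with the same class in $K_0(\Lambda)$ are isomorphic.\\
\textnormal{(2)} Let $T$ be a basic two-term silting complex with an indecomposable summand $T_i$. There is exactly one other basic two-term silting complex $T'$ with summand $T/T_i$. One of $T$ and $T'$ is the mutation of the other, and their cones lie on opposite sides of their common facet.\\
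\textnormal{(3)} This facet spans $\Ker\beta_B$ for some brick $B$.
\end{prop}

For finite-dimensional algebras see \cite{AIR,DIJ,BST}. Our case reduces to that of $\Lambda/\m\Lambda$; see \cite{EJR,Kim}. We also need the following case of \cite[1.19]{IW1}; see also \cite[\S8]{IR}.

\begin{prop}\label{partial}
Suppose that $d=3$ and that $\Lambda=\End_R(M)$ has finite global dimension. For every modifying module $N$, the $\Lambda$-module $\Hom_R(M,N)$ has projective dimension at most one and no self-extensions.
\end{prop}

Thus $\Hom_R(M,N)$ is then a two-term presilting complex, and its hull is $N$.

\section{Hyperplane Sections}

In this section $d\geq3$, and $0\neq t\in\m$ is such that $\overline R:=R/(t)$ is normal. The regular locus $\overline U$ of $\overline R$ is contained in $U$. For a reflexive $R$-module $N$ which is locally free on $U$, we put
\[
\overline N:=\Gamma(\overline U,N|_{\overline U})=(N/tN)^{**}.
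\]

\subsection{Lifting Complexes}
For $P\in\per\Lambda$ we write $\overline P:=P/tP$. Part (3) below is Rickard's lifting argument \cite{Ric2}.

\begin{lemma}\label{restrict}
Let $M$ be modifying and $\Lambda=\End_R(M)$.\\
\textnormal{(1)} $\overline M$ is modifying, and $\overline\Lambda:=\Lambda/t\Lambda$ is isomorphic to $\End_{\overline R}(\overline M)$. The isomorphism $K_0(\Lambda)\cong K_0(\overline\Lambda)$ preserves $\rk$, and it takes a class with determinant $L$ to one with determinant $\overline L$.\\
\textnormal{(2)} If $P\in\per\Lambda$ is non-zero and presilting then so is $\overline P$, and $h(\overline P)\cong\overline{h(P)}$.\\
\textnormal{(3)} Every presilting complex over $\overline\Lambda$ is isomorphic to $\overline P$ for a presilting complex $P$ over $\Lambda$.
\end{lemma}
\begin{proof}
(1) The $\overline R$-module $\overline\Lambda$ is CM, hence reflexive, and it agrees with $\End_{\overline R}(\overline M)$ on $\overline U$. Projective modules lift uniquely since $R$ is complete. The remaining claims hold because $\overline P_{\overline U}$ is the derived restriction of $P_U$.

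(2) The complex $\RHom(\overline P,\overline P)$ is the cone of multiplication by $t$ on $\RHom(P,P)$. Hence $\overline P$ is presilting, and it is non-zero by Nakayama's lemma. Its hull is computed on $\overline U$ as in (1).

(3) Let $Q$ be presilting over $\overline\Lambda$, and lift its terms to projective $\Lambda$-modules. Suppose that its differential has been lifted to a map $\partial$ with $\partial^2=t^jc$, where $j\geq 1$. Since $t$ is a non-zero-divisor, $c$ commutes with $\partial$. So $c$ reduces to a chain map $Q\to Q[2]$, which is null-homotopic. If $b$ lifts a null-homotopy, then $(\partial-t^jb)^2$ is divisible by $t^{j+1}$.

By completeness we obtain a complex $P$ with $\overline P\cong Q$. For $i>0$, multiplication by $t$ is surjective on $\Hom(P,P[i])$. So $P$ is presilting by Nakayama's lemma.
\end{proof}

\subsection{Lifting Isomorphisms}
Let $H$ be a reflexive $R$-module. Local duality shows that for $i\geq1$ the support of $\Ext^i_R(H,R)$ has codimension at least $i+2$. Call a prime $\p\neq\m$ \emph{bad} for $H$ if $\depth H_\p=2<\hgt\p$. Such a prime is minimal in the support of $\Ext_R^{\hgt\p-2}(H,R)$. Hence $H$ has only finitely many bad primes.

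\begin{prop}\label{liftiso}
Suppose that $d\geq4$. Let $N_1$ and $N_2$ be reflexive $R$-modules which are locally free on $U$. Assume that $t$ lies in no bad prime for $H:=\Hom_R(N_1,N_2)$. If $\overline N_1$ and $\overline N_2$ are isomorphic and modifying, then $N_1\cong N_2$.
\end{prop}
\begin{proof}
\emph{Step 1:} We claim that the natural map $H/tH\to\overline H=\Hom_{\overline R}(\overline N_1,\overline N_2)$ is bijective. It is bijective on $\overline U$. By the assumption on $t$, the module $H/tH$ satisfies $(S_2)$ on the punctured spectrum of $\overline R$. So the kernel and cokernel of the map have finite length.

Now $\overline H\cong\End_{\overline R}(\overline N_1)$ has depth $d-1\geq3$. Hence $H^2_\m(H/tH)\cong H^2_\m(\overline H)=0$, and $t$ acts surjectively on $H^2_\m(H)$. This module has finite length, being dual to $\Ext_R^{d-2}(H,R)$, so it is zero. Therefore $\depth H\geq3$ and $\depth H/tH\geq2$, which proves the claim.

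\emph{Step 2:} By Step 1, an isomorphism $\overline N_1\to\overline N_2$ lifts to a map $f\colon N_1\to N_2$. By Nakayama's lemma, $f$ is an isomorphism in a neighbourhood of $\overline U$. Suppose that $f$ fails to be an isomorphism along a prime divisor $D$. Since $R$ is local, $D\cap\Spec\overline R$ has dimension at least $d-2$. It therefore meets $\overline U$, as $\overline R$ is normal, and this is a contradiction. So $f$ is an isomorphism in codimension one, and hence an isomorphism.
\end{proof}

\section{Hulls over cDV Singularities}

From now on $R$ is cDV, with rational double point $S=R/(t_1,\dots,t_{d-2})$. The aim of this section is to prove the following.

\begin{thm}\label{hullthm}
Let $P$ and $Q$ be non-zero presilting complexes over a modification algebra $\Lambda$ of $R$. If $[Q]=[P]+(\rk P)\lambda$ with $\lambda\in K_0(\Lambda)$ and $\rk\lambda=0$, then $h(Q)\cong h(P)\cdot\det\lambda$.
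\end{thm}

\subsection{Rational Double Points}\label{rdp}
We recall three results, all valid in every characteristic. Let $Y_0\to\Spec S$ be the minimal resolution, with exceptional curves $C_1,\dots,C_m$.

\begin{itemize}
\item[(a)] \cite{AV,VdB} There is a tilting bundle $\cV^0=\cO\oplus\cV_1^0\oplus\dots\oplus\cV_m^0$ on $Y_0$ with $\det\cV_i^0\cdot C_j=\delta_{ij}$. The sections of its summands are precisely the indecomposable CM $S$-modules. Their direct sum $V^0$ satisfies $\Pi:=\End_S(V^0)\cong\End(\cV^0)$.
\item[(b)] \cite{AR,IR} The algebra $\Pi$ has global dimension two and is $2$-Calabi--Yau. Its Euler form on modules of finite length is given by an affine ADE Cartan matrix. This form is positive semidefinite, with radical spanned by the vector $\delta$ of ranks of the summands of $V^0$.
\item[(c)] \cite{Art} Let $A_0$ be the complete base ring of the miniversal deformation of $S$. There is a finite extension $A_0\subseteq A$, with $A$ a power series ring over $k$, over which the family has a simultaneous resolution with closed fibre $Y_0$.
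\end{itemize}

\subsection{A Fourfold with Two Hyperplane Sections}

\begin{prop}\label{family}
Suppose that $d=3$, and write $t=t_1$. There are a finite extension $k[[t]]\subseteq k[[\tau]]$, a complete local flat $k[[\tau,s]]$-algebra $\cR$ with closed fibre $S$, and a modification algebra $\Gamma=\End_{\cR}(V)$ of $\cR$, with the following properties.\\
\textnormal{(1)} $\cR/(s)\cong R\otimes_{k[[t]]}k[[\tau]]$.\\
\textnormal{(2)} $\Gamma/s\Gamma$ and $\Gamma':=\Gamma/\tau\Gamma$ have finite global dimension.\\
\textnormal{(3)} $R':=\cR/(\tau)$ is an isolated singularity, and $(\rk,\det)\colon K_0(\Gamma')\to\Z\oplus\Cl(R')$ is injective.
\end{prop}
\begin{proof}
The ring $R$ is a deformation of $S$ over $k[[t]]$, so it is induced by a local map $A_0\to k[[t]]$. Since $A$ is a finite extension of $A_0$, this map extends to $\phi\colon A\to k[[\tau]]$ for some finite extension $k[[\tau]]$ of $k[[t]]$.

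The non-smooth locus of the miniversal family is finite over $A_0$, and its image is a proper closed subset. To see this, write $S=k[[x,y,z]]/(F)$. The deformation $F+a_0+a_1x+a_2y+a_3z$ has a four-dimensional base and a three-dimensional non-smooth locus, and it is induced from the miniversal one. We can therefore choose a local map $\psi\colon A\to k[[s]]$ such that the induced family has smooth generic fibre.

Write $A=k[[b_1,\dots,b_r]]$, and define $A\to k[[\tau,s]]$ by $b_i\mapsto\phi(b_i)+\psi(b_i)$. Let $\cR$ be the induced deformation of $S$, and let $\cY\to\Spec\cR$ be the induced simultaneous resolution. Then (1) holds, and $R'$ is an isolated singularity.

Since $\Ext^2(\cV^0,\cV^0)=0$, the summands of $\cV^0$ lift to the formal neighbourhood of $Y_0$. By Grothendieck's existence theorem they lift to $\cY$, giving a bundle $\cV=\cO\oplus\cV_1\oplus\dots\oplus\cV_m$. Since all higher self-extensions of $\cV^0$ vanish, $\Gamma:=\End(\cV)$ is flat over $k[[\tau,s]]$ with closed fibre $\Pi$. Hence $\Gamma$ is CM, and (2) follows from \S\ref{rdp}(b). The resolution is an isomorphism outside a subset of $\Spec\cR$ of codimension at least two. So $\Gamma\cong\End_{\cR}(V)$, where $V$ is the double dual of the module of sections of $\cV$.

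Finally, $Y':=\{\tau=0\}\subseteq\cY$ is regular, and $Y'\to\Spec R'$ contracts only the curves $C_j$. Thus $\Cl(R')=\Pic Y'$. The summands of $\cV$ give a basis of $K_0(\Gamma')$, and the line bundles $\det\cV_i|_{Y'}$ are linearly independent by \S\ref{rdp}(a). This proves (3).
\end{proof}

\begin{cor}\label{isolated}
Modifying $R'$-modules with the same rank and determinant are isomorphic.
\end{cor}
\begin{proof}
By \ref{restrict}(1) and \ref{partial}, they are the hulls of two-term presilting complexes over $\Gamma'$ with the same rank and determinant. These complexes have the same class by \ref{family}(3), so they are isomorphic by \ref{twoterm}(1).
\end{proof}

\subsection{Proof of the Hull Theorem}

\begin{proof}[Proof of \ref{hullthm}]
\emph{Step 1: Reductions when $d=3$.} We use the notation of \ref{family}. The ring $\cR/(s)$ is finite and free over $R$. Extension of scalars preserves modifying modules and presilting complexes, and commutes with $h$, $\rk$ and $\det$. It also detects whether two modules are isomorphic, by the Krull--Schmidt theorem. So we may assume that $R=\cR/(s)$.

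By \ref{restrict}(1) we have $\Gamma/s\Gamma=\End_R(W)$ for a modifying module $W$. Write $\Lambda=\End_R(M)$. By \ref{partial}, the functor
\[
-\otimes^{\mathbf L}_\Lambda\Hom_R(W,M)\colon\per\Lambda\to\per(\Gamma/s\Gamma)
\]
is fully faithful. It does not change the complex $P_U$, so it preserves $h$, $\rk$ and $\det$. We may therefore assume that $\Lambda=\Gamma/s\Gamma$.

\emph{Step 2: The case $d=3$.} By \ref{restrict}(3), $P$ and $Q$ lift to presilting complexes $\mathbf P$ and $\mathbf Q$ over $\Gamma$. Regard $\lambda$ as a class in $K_0(\Gamma)$, and consider the $\cR$-modules
\[
N_1:=h(\mathbf P)\cdot\det\lambda,\qquad N_2:=h(\mathbf Q).
\]
Both are modifying. Since $\rk\mathbf P=\rk\mathbf Q$, the shifts of $\mathbf P$ and $\mathbf Q$ in \ref{hull}(2) have the same parity. So the equation $[\mathbf Q]=[\mathbf P]+(\rk\mathbf P)\lambda$ shows that $N_1$ and $N_2$ have the same rank and determinant.

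The same then holds for their reductions modulo $\tau$. These are modifying by \ref{restrict}(1), and hence isomorphic by \ref{isolated}. Since $R'$ is isolated, every non-maximal prime of $\cR$ containing $\tau$ is a regular point. The module $\Hom_{\cR}(N_1,N_2)$ is free at such a point, so $\tau$ lies in no bad prime. Thus $N_1\cong N_2$ by \ref{liftiso}. Reducing modulo $s$ and using \ref{restrict} gives $h(P)\cdot\det\lambda\cong h(Q)$.

\emph{Step 3: The case $d=2$.} Extend scalars to $R[[t]]$, apply the case $d=3$, and reduce modulo $t$.

\emph{Step 4: The case $d\geq4$.} We use induction on $d$. Put $N_1=h(P)\cdot\det\lambda$ and $N_2=h(Q)$. The finitely many bad primes for $\Hom_R(N_1,N_2)$ lie outside $U$. None contains $(t_1,\dots,t_{d-2})$, because the punctured spectrum of $S$ lies in $U$. As $k$ is infinite, some non-zero $k$-linear combination $t$ of the $t_i$ avoids them all.

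The ring $R/(t)$ is cDV. By \ref{restrict} and induction, $\overline N_1$ and $\overline N_2$ are isomorphic and modifying. Hence $N_1\cong N_2$ by \ref{liftiso}.
\end{proof}

\begin{remark}
The class $[P]\in K_0(\Lambda)$ cannot be replaced by its image in $\Z\oplus\Cl(R)$. For example, the complex $E_8$ surface singularity has trivial class group, while all of its non-zero CM modules are hulls of projective $\Pi$-modules. The proof uses the class group of $\cR$ instead, which detects the whole class.
\end{remark}

\section{The Derived Equivalence Classification}

Let $M=M_1\oplus\dots\oplus M_n$ be a basic modifying module over the cDV ring $R$. Put $\Lambda=\End_R(M)$ and $P_i=\Hom_R(M,M_i)$.

Repeated use of \ref{restrict}(1) gives $\Lambda/(t_1,\dots,t_{d-2})\cong\End_S(M^0)$ for a CM $S$-module $M^0$. This algebra is basic with $n$ simple modules. So the reductions of the $M_i$ are indecomposable and pairwise non-isomorphic, and
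\[
\Lambda/(t_1,\dots,t_{d-2})\cong e\Pi e
\]
for an idempotent $e$. In particular, $n$ and the ranks of the $M_i$ are bounded in terms of $S$.

\subsection{Chambers}\label{chambers}
Call a basic two-term silting complex \emph{reachable} if it is connected to $\Lambda$ by finitely many of the exchanges in \ref{twoterm}(2), all through complexes whose indecomposable summands have positive rank. If $n\geq2$, this positivity is automatic by \ref{hull}(2). If $n=1$, only $\Lambda$ is reachable. By \ref{mut}, the hull of a reachable complex is mutation equivalent to $M$.

\begin{lemma}\label{bricks}
The linear forms $\beta_B$, for $B$ a brick over $\Lambda$, lie in finitely many cosets of $\Z\cdot\rk$. Hence the hyperplanes $\Ker\beta_B$ form a locally finite family in the half-space $\{\rk>0\}$ of $K_0(\Lambda)_{\mathbb R}$.
\end{lemma}
\begin{proof}
A brick $B$ is annihilated by $\m$, so it is an $e\Pi e$-module. The $\Pi$-module $X:=B\otimes_{e\Pi e}e\Pi$ has finite length and satisfies $Xe=B$. By adjunction $\End_\Pi(X)=k$. Since $\Pi$ is $2$-Calabi--Yau,
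\[
\chi(X,X)=2-\dim_k\Ext^1_\Pi(X,X)\leq2.
\]
By \S\ref{rdp}(b), the dimension vectors satisfying this inequality lie in finitely many cosets of $\Z\delta$. On restricting to the vertices in $e$, the dimension vector of $X$ becomes $\beta_B$ and $\delta$ becomes $\rk$. This proves the first assertion.

For a fixed linear form $\alpha$, the function $\alpha/\rk$ is bounded on each compact subset of $\{\rk>0\}$. So only finitely many of the forms $\alpha+j\cdot\rk$, with $j\in\Z$, have a zero there.
\end{proof}

\begin{prop}\label{walk}
Let $\theta\in K_0(\Lambda)$ have positive rank.\\
\textnormal{(1)} $\theta\in C(T)$ for some reachable complex $T$.\\
\textnormal{(2)} Fix $j$. For $c\gg0$, the class $\theta+c[P_j]$ lies in $C(T)$ for some $T$ which is reached from $\Lambda$ without exchanging the summand $P_j$.
\end{prop}
\begin{proof}
We may assume that $n\geq2$.

(1) There are only countably many hyperplanes $\Ker\beta_B$. So for a general point $\theta_0$ in the interior of $C(\Lambda)$, the half-open segment $[\theta_0,\theta)$ lies in none of them and avoids the intersection of any two distinct ones. By \ref{bricks}, it meets them in finitely many points.

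Follow the segment from $\theta_0$. Suppose that it leaves the cone of a reachable complex before arriving at $\theta$. By \ref{twoterm}(3) it does so transversally, through the relative interior of a facet, at one of these finitely many points. By \ref{twoterm}(2) it then enters the cone of another reachable complex. So the process stops, and the last cone contains $\theta$.

(2) By \ref{bricks}, there is a ball around $[P_j]$ such that every hyperplane $\Ker\beta_B$ meeting it contains $[P_j]$. For $c\gg0$ the ball contains $c^{-1}\theta+[P_j]$. Run the argument of (1) with this endpoint and with $\theta_0$ in the ball. Every facet crossed has $[P_j]$ in its span, so $P_j$ is never exchanged.
\end{proof}

\subsection{Tilting Complexes and Mutation}

\begin{prop}\label{tilt}
For every basic tilting complex $T$ over $\Lambda$, there is a reachable complex $T'$ with $h(T)\cong h(T')$. In particular, $h(T)$ is mutation equivalent to $M$.
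\end{prop}
\begin{proof}
After a shift we have $\rk T>0$. By \ref{walk}(1), there is a reachable complex $T'=T'_1\oplus\dots\oplus T'_n$ with $[T]=\sum a_i[T_i']$ and all $a_i\geq0$. The $a_i$ are integers, since the $[T_i']$ form a basis. By \ref{hullthm},
\[
h(T)\cong\bigoplus_{i=1}^n h(T_i')^{\oplus a_i}.
\]
The left side has exactly $n$ indecomposable summands, and they are pairwise non-isomorphic. Hence every $a_i$ equals $1$.
\end{proof}

\begin{thm}\label{main}
\textnormal{(1)} Let $N$ be a basic modifying module. Then $\End_R(N)$ and $\Lambda$ are derived equivalent as $R$-algebras if and only if $N\cdot L$ is mutation equivalent to $M$ for some $L\in\Cl(R)$.\\
\textnormal{(2)} A ring is derived equivalent to $\Lambda$ if and only if it is Morita equivalent to $\End_R(M')$ for some $M'$ mutation equivalent to $M$.
\end{thm}
\begin{proof}
In both parts sufficiency follows from \ref{mut}, since $\End_R(N\cdot L)\cong\End_R(N)$.

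(1) Let $T$ be a tilting complex with $\End(T)\cong\End_R(N)$ as $R$-algebras. Then $T$ is basic, and $\End_R(h(T))\cong\End_R(N)$ by \ref{hull}. Two vector bundles on $U$ with isomorphic sheaves of endomorphism algebras differ by a line bundle. So $h(T)\cong N\cdot L$ for some $L\in\Cl(R)$, and \ref{tilt} applies.

(2) By \cite{Ric1}, a ring derived equivalent to $\Lambda$ is Morita equivalent to $\End(T)\cong\End_R(h(T))$ for a basic tilting complex $T$. Again \ref{tilt} applies.
\end{proof}

Over $\mathbb C$, the following is due to Iyama and Wemyss \cite{IW4}.

\begin{cor}
If $d=3$, then $R$ has maximal modifying modules, and any two basic ones are mutation equivalent.
\end{cor}
\begin{proof}
They exist because the number of summands of a basic modifying module is bounded. If $M$ and $N$ are maximal, then $\Hom_R(M,N)$ is a tilting $\End_R(M)$-module \cite[1.19]{IW1}. Its hull is $N$, so \ref{tilt} applies.
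\end{proof}

\subsection{Finiteness}
The mutation class of $M$ can be infinite. The twist by $\lambda$ in \ref{hullthm} shows that it is finite modulo $\Cl(R)$.

\begin{thm}\label{finite}
Up to twists by $\Cl(R)$, only finitely many modules are mutation equivalent to $M$. Hence only finitely many rings, up to Morita equivalence, are derived equivalent to $\Lambda$.
\end{thm}
\begin{proof}
By \ref{mut}, every module mutation equivalent to $M$ is the hull of a basic tilting complex. Here a mutation is reversed by the left mutation of \cite{AI,IW1}. So by \ref{tilt} it suffices to consider hulls of reachable complexes.

Let $K^0\subseteq K_0(\Lambda)$ be the kernel of $\rk$. An element $\lambda\in K^0$ acts on $K_0(\Lambda)$ by $\theta\mapsto\theta+(\rk\theta)\lambda$. By \ref{hullthm}, it is enough to show that the bases $([T_1],\dots,[T_n])$, for $T$ reachable, lie in finitely many $K^0$-orbits.

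Let $\beta_1,\dots,\beta_n$ be the dual basis, and put $r_i=\rk T_i$. The $r_i$ are ranks of indecomposable modifying modules, so they are bounded. By \ref{twoterm}(3), a non-zero integer multiple of $\beta_i$ has the form $\beta_B$ for a brick $B$. By \ref{bricks}, there are then finitely many possibilities for $\beta_i|_{K^0}$. So we may fix all the $r_i$ and all the $\beta_i|_{K^0}$.

Put $r=\rk P_1$. The basis is now determined by the integers $c_i=\beta_i([P_1])$. These satisfy $\sum r_ic_i=r$, because $\rk=\sum r_i\beta_i$. Acting by $\lambda$ replaces $\beta_i$ by $\beta_i-\beta_i(\lambda)\rk$, so it replaces $c_i$ by $c_i-r\beta_i(\lambda)$. Finally, $\lambda\mapsto(\beta_i(\lambda))_i$ is an isomorphism from $K^0$ to $\{x\in\Z^n\mid\sum r_ix_i=0\}$. Hence the bases with the fixed data lie in at most $r^{n-1}$ orbits.

The last assertion follows from \ref{main}(2).
\end{proof}

\subsection{Geometric Corollaries}
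Now let $d=3$ and $k=\mathbb C$. A \emph{crepant partial resolution} is a crepant projective birational morphism $X\to\Spec R$ with $X$ normal. Its fibres have dimension at most one. By \cite[\S3]{VdB}, $X$ has a basic tilting bundle $\cV_X$ with summand $\cO_X$. Moreover, the class of a perfect complex on $X$ is determined by its rank and its determinant in $\Pic X$.

Fix any such bundle, and let $M_X$ be its module of sections. Then $M_X$ is modifying, and $\End(\cV_X)\cong\End_R(M_X)$ \cite[\S4]{IW2}.

\begin{cor}\label{geom}
Let $X$ and $X'$ be crepant partial resolutions of $\Spec R$. There is an $R$-linear equivalence $\Db(\coh X')\simeq\Db(\coh X)$ if and only if $M_X$ and $M_{X'}$ are connected by mutations at non-free summands.
\end{cor}
\begin{proof}
Sufficiency follows from \ref{mut}. Conversely, an equivalence takes $\cV_{X'}$ to a basic tilting complex $T$ on $X$, which we regard as a complex over $\Lambda=\End_R(M_X)$. Let $T_0$ be the image of $\cO_{X'}$. Since $\End(T_0)=R$, its hull has rank one. After composing the equivalence with a shift and a line bundle twist, we may assume that $[T_0]=[\cO_X]$. Then $h(T_0)\cong R$ by \ref{hullthm}, and so
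\[
h(T)\cong\Hom_R(h(T_0),h(T))\cong\Hom(T_0,T)\cong M_{X'}.
\]

By \ref{walk}(2), for $c\gg0$ the class of $T\oplus T_0^{\oplus c}$ lies in $C(T')$, where $T'$ is reached without exchanging $\cO_X$. By \ref{hullthm} we have $h(T)\in\add h(T')$. Counting summands gives $h(T)\cong h(T')$. The result now follows from \ref{mut}.
\end{proof}

When $R$ is isolated and $\cV_X$ is Van den Bergh's bundle, these mutations correspond to flops \cite[\S4]{Wem}.

\begin{example}\label{cA}
Let $R=\mathbb C[[x,y,u,v]]/(uv-f)$. The partial resolutions considered in \cite[\S5]{IW3} are indexed by ordered factorizations $f=g_1\cdots g_n$ into non-units. The corresponding module is
\[
R\oplus(u,g_1)\oplus(u,g_1g_2)\oplus\dots\oplus(u,g_1\cdots g_{n-1}).
\]
Mutation at the $i$-th non-free summand interchanges $g_i$ and $g_{i+1}$ \cite[1.15]{IW3}. So by \ref{geom}, two of these partial resolutions are derived equivalent over $R$ exactly when their factors agree up to order and units.
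\end{example}

\end{document}
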